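\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Stable equilibria without normal modes]{Stable equilibria of Hamiltonian flows without normal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every even number $n\geq 4$ of degrees of freedom we construct a smooth
Hamiltonian with an elliptic, Lyapunov stable equilibrium that has no
nonlinear normal modes. The periods of all nearby periodic orbits exceed any
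prescribed function of the distance to the equilibrium. For every other $n$
we show that an elliptic, Lyapunov stable equilibrium always has normal modes.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov's center theorem continues a nonresonant periodic solution of a
linear Hamiltonian system to a family of periodic orbits of any nonlinear
system with that linear part. In the 1970s Weinstein \cite{We} and Moser
\cite{Mo} showed that nonresonance can be traded for definiteness of the energy.

\begin{Theorem}[Weinstein--Moser]
\label{thm:wm}
Suppose that a smooth Hamiltonian on $\R^{2n}$ has a critical point with
positive definite Hessian. Then each energy level slightly above the critical
value carries at least $n$ periodic orbits near this point, with periods close
to periods of the linearized flow.
\end{Theorem}

By the Lagrange--Dirichlet theorem, such an equilibrium is also Lyapunov
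stable. We ask whether stability alone is enough: does a stable equilibrium
always have small periodic oscillations of bounded period?

Call an equilibrium \emph{elliptic} if the quadratic part of the Hamiltonian is
\begin{equation}
\label{eq:elliptic}
H_2=\tfrac12\sum_{k=1}^n a_k|\zeta_k|^2,\qquad a_k\neq0,
\end{equation}
in some linear symplectic coordinates $\zeta\in\C^n$. We say that the
equilibrium \emph{has normal modes} if some sequence of nonconstant periodic
orbits with bounded periods shrinks to it. For $n=2p$, write points of
$\R^{2n}=\C^p\times\C^p$ as $x=(z,w)$ and put
$$
\mu(x)=\tfrac12\big(|z|^2-|w|^2\big).
$$
Our main result is the following.

\begin{Theorem}
\label{thm:main}
Let $n\geq4$ be even and let $\Psi\colon(0,\infty)\to(0,\infty)$ be any
nonincreasing function. There exist $H\in C^\infty(\R^{2n})$ and $C>0$ with
these properties.
\begin{enumerate}
\item The origin is the only critical point of $H$, and $H-\mu$ vanishes there
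to infinite order.
\item Every trajectory satisfies $|x(t)|\leq C|x(0)|$ for all $t\in\R$.
\item Every periodic trajectory with $x(0)\neq0$ has minimal period greater
than $\Psi(|x(0)|)$.
\end{enumerate}
In particular, for $\Psi(r)=1/r$ the origin is an elliptic, Lyapunov stable
equilibrium without normal modes.
\end{Theorem}

The restriction on $n$ is sharp.

\begin{Theorem}
\label{thm:positive}
If $n$ is odd or $n=2$, then every elliptic, Lyapunov stable equilibrium of a
$C^2$ Hamiltonian on $\R^{2n}$ has normal modes.
\end{Theorem}

Together the two theorems answer the question in every dimension. Note that
all orbits of $\mu$ are $2\pi$-periodic, so the loss of the normal modes in
Theorem \ref{thm:main} cannot be seen in the Taylor series of $H$. Two things
are not claimed. We do not exclude periodic orbits of very long period, and the
construction says nothing about real-analytic Hamiltonians.

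\subsection{Indefinite Hessians}
Without definiteness, the standard existence criterion is a condition on the
signature. We will use the following consequence of a theorem of Fadell and
Rabinowitz.

\begin{Theorem}[\cite{FR}]
\label{thm:fr}
Let a $C^2$ Hamiltonian have an elliptic equilibrium, and let $E$ be the space
of initial conditions of $T$-periodic solutions of the linearized system. If
the signature of $H_2|_E$ is nonzero, then some sequence of nonconstant
periodic orbits shrinks to the equilibrium, and their (not necessarily minimal)
periods tend to $T$.
\end{Theorem}

Bartsch \cite{Ba} obtained a version with prescribed energy. Szulkin \cite{Sz}
and Dancer and Rybicki \cite{DR} allow more general linear parts, with the
signature replaced by a jump of a Morse index. None of these criteria applies
to $H_2=\mu$. For this quadratic part there is a classical counterexample.

\begin{Theorem}[\cite{Mo}]
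\label{thm:moser}
The Hamiltonian $\mu+|x|^2\re(zw)$ on $\C^2$ has no nonconstant periodic orbits.
\end{Theorem}

The reason is that $\im(zw)$ is strictly monotone along every nonconstant
trajectory, and this also makes the equilibrium unstable. To our knowledge, no
stable elliptic equilibrium without normal modes was known before.

Moser's example is one ingredient of our construction. Another is the idea of
forcing stability by a nested sequence of barriers. For general vector fields
it goes back to the bounded flows without zeros of Jones and Yorke \cite{JY}
and to the stable zeros of arbitrary index of Bonatti and Villadelprat
\cite{BV}. The new point is the construction of a Hamiltonian barrier which
creates no short periodic orbits. In Theorem \ref{thm:positive}, the odd case
follows directly from Theorem \ref{thm:fr}. The case $n=2$ rests on planar
fixed point theory, in the spirit of \cite{DO}.

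\section{Circle symmetry and relative equilibria}

\subsection{Notation}
Until the appendix, $n=2p$ with $p\geq2$. We group the coordinates into blocks
$x_j=(z_j,w_j)\in\C^2$, $j=1,\dots,p$, and write $x_j'$ for the vector formed
by all blocks other than $x_j$. Hamilton's equation is $\dot x=i\nabla H(x)$,
where $\nabla$ is the Euclidean gradient. Set
$$
\mu_j=\tfrac12\big(|z_j|^2-|w_j|^2\big),\qquad U_j=z_jw_j,\qquad
M=\sum_j\re U_j .
$$
The function $\mu=\sum_j\mu_j$ generates the isometric circle action
$e^{it}\cdot(z,w)=(e^{it}z,e^{-it}w)$. The word \emph{invariant}, applied to a
function, refers to this action.

We will repeatedly use the fact that the vectors
\begin{equation}
\label{eq:orth}
\nabla\mu_j=(z_j,-w_j)\quad\text{and}\quad
\nabla\re U_j=(\bar w_j,\bar z_j)
\end{equation}
are orthogonal and have length $|x_j|$.

Call a smooth invariant function $K$ \emph{regular} on a set if $dK$ and $d\mu$
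are linearly independent at every point $x\neq0$ of this set. In other words,
$K$ has no relative equilibria there. If no set is named, we mean
$\C^n\setminus\{0\}$.

\begin{Lemma}
\label{lem:radial}
If $g$ is smooth, positive and nondecreasing, then $g(|x|)M$ is regular.
\end{Lemma}

\begin{proof}
By \eqref{eq:orth} we have $\langle\nabla\mu,\nabla M\rangle=0$ and
$\nabla\mu\neq0$ for $x\neq 0$. On the other hand,
$$
\big\langle\nabla\big(g(|x|)M\big),\nabla M\big\rangle
=g(|x|)\,|x|^2+2g'(|x|)\,M^2/|x|>0 .\qedhere
$$
\end{proof}

\subsection{A lower bound for periods}
Our Hamiltonian will be $H=\mu+K$ with $K$ invariant. Its flow is the flow of
$K$ composed with the circle action. The next lemma adapts Yorke's period
estimate \cite{Yo} to this situation.

\begin{Lemma}
\label{lem:period}
Let $K\in C^\infty(\C^n)$ be invariant and regular, and assume that
$\|D^2K\|\leq\ell$ on the ball $|x|\leq r$. Then every nonconstant periodic
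orbit of $\mu+K$ in this ball has minimal period $T\geq\pi/\ell$.
\end{Lemma}

\begin{proof}
Let $x(t)$ be the orbit. It avoids the origin, which is an equilibrium by
invariance. Choose $k\in\Z$ with $|T-2\pi k|\leq\pi$ and put $a=1-2\pi k/T$.
Then $y(t)=e^{-2\pi ikt/T}\cdot x(t)$ is a $T$-periodic trajectory of $K+a\mu$
in the same ball. Its velocity $v=\dot y$ has mean zero, and $v\neq0$ because
$K$ is regular. Differentiating Hamilton's equation gives
$|\dot v|\leq(\ell+|a|)|v|$. By Wirtinger's inequality,
$$
2\pi/T\leq\ell+|a|\leq\ell+\pi/T .\qedhere
$$
\end{proof}

It therefore suffices to find a regular function $K$ which is very flat at the
origin and has a stable flow.

\section{The homogeneous model}

The function $M$ is regular, but its flow is hyperbolic and trajectories leave
the origin along a subspace of half the dimension. We first deform $M$ so that
trajectories can travel far from the origin only near the $p$ axes
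$\{x_j'=0\}$.

On $\C^n\setminus\{0\}$ let $s_j=|x_j'|^2/|x|^2$. Since $\sum_j(1-s_j)=1$, the
cones $\{s_j<1/2\}$ are pairwise disjoint. Fix a smooth function
$\chi\colon[0,1]\to[0,1]$ equal to $1$ on $[0,1/5]$ and to $0$ on $[1/3,1]$.
Define
$$
\Lambda=\sum_j j\mu_j,\qquad F=\Lambda+\eps\sum_j\chi(s_j)\re U_j .
$$

\begin{Proposition}
\label{prop:family}
For small $\eps>0$ there is a smooth family $F_t$, $t\in[0,1]$, of regular
functions on $\C^n\setminus\{0\}$, homogeneous of degree two, with
$F_0=\eps M$ and $F_1=F$.
\end{Proposition}

\begin{proof}
We concatenate two paths, reparametrized so that the result is smooth.

The first path is $t\Lambda+\eps M$. If its gradient equals $\nu\nabla\mu$ at
$x$, then $(tj-\nu)\nabla\mu_j+\eps\nabla\re U_j=0$ for each $j$. By
\eqref{eq:orth} this forces $x=0$.

The second path is $\Lambda+\eps P_t$, where
$$
P_t=\sum_j\big(1-t+t\chi(s_j)\big)\re U_j .
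$$
Let $c$ bound $|\nabla P_t|$ on the unit sphere for all $t$. Suppose that
$\nabla(\Lambda+\eps P_t)=\nu\nabla\mu$ at a unit vector $x$. Then
$$
\sum_j(j-\nu)^2|x_j|^2\leq c^2\eps^2 .
$$
There is an index $l$ such that $|j-\nu|\geq1/2$ for all $j\neq l$. Hence
$s_l\leq4c^2\eps^2$, which is less than $1/5$ for small $\eps$. Near $x$ we then
have $P_t=\re U_l+(1-t)\sum_{j\neq l}\re U_j$. The equation in the block $l$
reads $(l-\nu)\nabla\mu_l+\eps\nabla\re U_l=0$. Thus $x_l=0$, which contradicts
$s_l<1/5$.
\end{proof}

From now on we fix such an $\eps$, with $\eps<1/4$.

\section{An outline of the proof}

We call a shell $\{\delta\leq|x|\leq R\}$ a \emph{barrier} for a Hamiltonian if
no trajectory segment in the shell joins its two boundary spheres. This
property depends only on the restriction of the Hamiltonian to the shell. It is
preserved when the Hamiltonian is multiplied by a positive constant.

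\subsection{Step 1}
We turn the escaping trajectories of $F$ back toward the origin without
creating relative equilibria.

\begin{Lemma}
\label{lem:1}
There is a regular function $L$ on $\C^n\setminus\{0\}$ which has a barrier and
coincides with $F$ outside a compact subset of $\C^n\setminus\{0\}$.
\end{Lemma}

\subsection{Step 2}
We repeat this barrier at all scales. Between two consecutive copies we return
to the function $M$, where Lemma \ref{lem:radial} lets us slow the flow down as
much as we like.

\begin{Lemma}
\label{lem:2}
There are constants $q>1$ and $0<\delta<R$ with the following property. For
every nonincreasing $\Phi\colon(0,\infty)\to(0,\infty)$ there is a regular
function $K\in C^\infty(\C^n)$ such that
\begin{enumerate}
\item $K$ vanishes to infinite order at the origin;
\item $\{q^k\delta\leq|x|\leq q^kR\}$ is a barrier for $K$ for every $k\in\Z$;
\item $\|D^2K(x)\|\leq1/\Phi(r)$ whenever $|x|\leq r$.
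\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C=qR/\delta$, apply Lemma \ref{lem:2} with $\Phi(r)=\Psi(r/C)$, and let
$H=\mu+K$. Since $K$ is regular, $dH\neq0$ away from the origin. This gives (1).

Let $x(t)$ be a trajectory of $H$ with $x(0)\neq0$. Choose $k$ so that
$q^{k-1}\delta<|x(0)|\leq q^k\delta$. The trajectories of $H$ and $K$ through
$x(0)$ have the same norm at all times, and the latter cannot cross the $k$-th
barrier in either time direction. Hence $|x(t)|<q^kR\leq C|x(0)|$. In
particular the flow is complete, and (2) holds.

If $x(t)$ is periodic, Lemma \ref{lem:period} with $r=C|x(0)|$ shows that its
minimal period is at least $\pi\Phi(r)=\pi\Psi(|x(0)|)$. This gives (3).
\end{proof}

\section{Step 1}

\subsection{Closing the escaping trajectories}
On the part of the $j$-th axis where $\mu_j=0$, the orbits of the circle action
are parametrized by $U_j\in\C$. The trajectories of $F$ that leave or approach
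the origin there project to the two halves of the imaginary axis. We join these
halves into a loop.

Choose a smooth simple closed curve $\gamma$ in the half-plane
$\{\re U\geq0\}\subset\C$ such that
\begin{itemize}
\item $\gamma\cap\{|U|\leq2\}$ is the segment $[-2i,2i]$;
\item $\sqrt{\re U}$ restricts to a smooth function on $\gamma$.
\end{itemize}
For example, take a large smooth convex curve in this half-plane containing the
segment $[-3i,3i]$, and apply the map $a+ib\mapsto a^2+ib$.

Next choose a smooth function $f\colon\C\to\R$ which is positive inside
$\gamma$, negative outside $\gamma$, and has $df\neq0$ along $\gamma$. We also
require that $f=\re U$ for $|U|\leq1$ and that $f=-1$ near infinity. Define
$$
F^\sharp=\Lambda+\eps\sum_j\chi(s_j)f(U_j).
$$
Note that $F^\sharp=F$ wherever $|U_j|\leq1$ for all $j$. In particular this
holds near the origin, where the Hamiltonian vector field is homogeneous of
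degree one and hence Lipschitz. Let
$$
Z_j=\{x_j'=0,\ \mu_j=0,\ U_j\in\gamma\},\qquad Z=\bigcup_jZ_j .
$$
Each $Z_j$ is a pinched torus through the origin. In particular $Z$ is compact.

\begin{Claim}
\label{claim:trap}
For every neighborhood $O$ of $Z$ there is $\delta>0$ such that all
trajectories of $F^\sharp$ through the ball $|x|\leq\delta$ are defined for all
time and stay in $O$.
\end{Claim}

\begin{proof}
Let $0<|x(0)|\leq\delta\leq1$. On the open set where $s_j>1/3$ for all $j$ we
have $F^\sharp=\Lambda$. The flow of $\Lambda$ preserves this set and preserves
$|x|$. So we may assume that the trajectory never meets this set. It then stays
in one cone $\{s_j\leq1/3\}$.

Near this cone $F^\sharp=\Lambda+\eps\chi(s_j)f(U_j)$. This function is
unchanged by the flows of all the $\mu_k$ and by the flow of $|x_j'|^2$. Hence
the $\mu_k$ and $|x_j'|^2$ are conserved. It follows that $\Lambda$ and
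$\chi(s_j)f(U_j)$ are conserved too. Thus, at all times,
$$
|x_j'|\leq\delta,\qquad|\mu_j|\leq\delta^2,\qquad
|\chi(s_j)f(U_j)|\leq\delta^2 .
$$
At a time when $s_j>1/5$ we have $|x|^2<5|x_j'|^2\leq5\delta^2$. At a time when
$s_j\leq1/5$ we have $|f(U_j)|\leq\delta^2$. So the trajectory stays in
$$
\{|x|\leq3\delta\}\cup\bigcup_j
\big\{|x_j'|\leq\delta,\ |\mu_j|\leq\delta^2,\ |f(U_j)|\leq\delta^2\big\}.
$$
For $\delta<1$ these sets are compact, and they decrease to $Z$ as
$\delta\to0$.
\end{proof}

\begin{Remark}
The function $F^\sharp$ is not regular. The maximum of $f$ inside $\gamma$
gives relative equilibria on each axis. However, by Claim \ref{claim:trap} we
need to keep $F^\sharp$ only near $Z$. We now use the directions normal to the
axis to extend this germ to a regular function. This is where the assumption
$p\geq2$ enters.
\end{Remark}

\subsection{Coordinates near an axis}
Fix $j$ and write $U=U_j$. On $\{U\neq0\}$ set
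$$
\theta=\arg z_j,\qquad
\xi=\big(e^{-i\theta}z_k,\,e^{i\theta}w_k\big)_{k\neq j}\in\C^{2p-2}.
$$
Then $(\theta,\mu,U,\xi)$ are smooth coordinates on this set. Indeed, $\mu$ and
$\xi$ determine $\mu_j$, and $|z_j|^2=\mu_j+\sqrt{\mu_j^2+|U|^2}$. The circle
action translates $\theta$ and fixes the other coordinates. Let $d'$ denote the
differential in the variables $(U,\xi)$. An invariant function $K$ is regular
at a point exactly when $d'K\neq0$ there.

In these coordinates $\Lambda=j\mu+Q(\xi)$, where
$Q=\sum_{k\neq j}(k-j)\mu_k$ is a nondegenerate quadratic form in $\xi$. Using
one coordinate in a block $k=j\pm1$, choose a vector $e\in\C^{2p-2}$ with
$$
Q(e)=-1,\qquad|e|^2=2 .
$$
Consider the open set $G=\{|\xi|^2<|U|/2\}$. Since $|x_j|^2\geq2|U|$, it lies in
the cone $\{s_j<1/5\}$. Therefore, on $G$,
\begin{equation}
\label{eq:local}
F=j\mu+Q(\xi)+\eps\re U,\qquad F^\sharp=j\mu+Q(\xi)+\eps f(U).
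\end{equation}
All changes made for the index $j$ will have compact support in
$G\cap\{|U|\geq1\}$. The sets $G$ for different $j$ are disjoint, so these
changes do not interact.

\subsection{Bending the zero level}
The function $F^\sharp$ vanishes on $Z_j$, but $F$ does not. We correct this by
a diffeomorphism, which need not be symplectic.

By the choice of $\gamma$ there is a smooth function $\beta\colon\C\to\R$ with
$$
\beta^2=\eps\re U\ \text{ on }\gamma,\qquad\beta=0\ \text{ for }|U|\leq1 .
$$
Let $\Gamma=Z_j\cap\{|U|\geq1/2\}$. Since $\eps<1/4$, the compact set
$$
\big\{\mu=0,\ U\in\gamma,\ |U|\geq1/2,\ \xi=t\beta(U)e,\ t\in[0,1]\big\}
$$
lies in $G$. Multiply the vector field $\beta(U)\,e\cdot\partial_\xi$ by an
invariant cutoff function which equals $1$ near this set and has compact
support in $G$. Let $\psi$ be the time-one map of the resulting vector field.

The diffeomorphism $\psi$ commutes with the circle action and preserves $\mu$.
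Hence $F^\flat=F\circ\psi$ is invariant and regular. Near $\Gamma$,
\begin{equation}
\label{eq:flat}
F^\flat=j\mu+Q\big(\xi+\beta(U)e\big)+\eps\re U .
\end{equation}
Let $\Delta=F^\sharp-F^\flat$. By \eqref{eq:local} and \eqref{eq:flat},
$\Delta$ vanishes on $\Gamma$. It also vanishes identically on the part of $G$
where $|U|\leq1$.

\begin{Claim}
\label{claim:convex}
For every $\lambda\in[0,1]$ and at every point of $\Gamma$,
$$
(1-\lambda)\,d'F^\flat+\lambda\,d'F^\sharp\neq0 .
$$
\end{Claim}

\begin{proof}
On $\Gamma$ we have $\xi=0$, so $d'F^\sharp=\eps\,df\neq0$. This settles the
case $\lambda=1$. Let $\lambda<1$.

If $\beta(U)\neq0$, then the $\xi$-component of $d'F^\flat$ is the differential
of $Q$ at $\beta(U)e$, which is nonzero. The $\xi$-component of $d'F^\sharp$ is
zero, so the combination is nonzero.

If $\beta(U)=0$, then $d'F^\flat=\eps\,d\re U$, and $U$ lies on the imaginary
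axis. The curve $\gamma$ and its interior lie in the half-plane
$\{\re U\geq0\}$. So the inward normal of $\gamma$ at $U$ is the positive real
direction. Thus $df$ is a positive multiple of $d\re U$ at this point, and the
combination is again nonzero.
\end{proof}

\subsection{Proof of Lemma \ref{lem:1}}
We pass from $F^\flat$ to $F^\sharp$ by a logarithmic cutoff. Put
$$
\rho=\big(\mu^2+|\xi|^2+f(U)^2\big)^{1/2},\qquad
N=\{\rho\leq\rho_0,\ |U|\geq1/2\}.
$$
For small $\rho_0$ the set $N$ is a compact subset of $G$, and it shrinks to
$\Gamma$ as $\rho_0\to0$. Since $df\neq0$ along $\gamma$, the function $\rho$ is
comparable on $N$ to the distance from $\Gamma$. By Claim \ref{claim:convex}
and compactness, we can fix $\rho_0$ and constants $c_1,c_2>0$ such that
$$
|d'F^\flat+\lambda\,d'\Delta|\geq c_1\ \text{ for all }\lambda\in[0,1],\qquad
|\Delta|\leq c_2\rho,\qquad|d'\rho|\leq c_2
$$
on $N$, the last inequality holding where $\rho\neq0$.

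Choose a smooth function $h\colon\R\to[0,1]$ which equals $1$ near $-\infty$,
vanishes near $[\log\rho_0,\infty)$, and satisfies $|h'|<c_1/c_2^2$. Define
$$
L=F^\flat+h(\log\rho)\,\Delta\quad\text{on }N,\qquad
L=F^\flat\quad\text{on }G\setminus N .
$$
The added term vanishes near $\rho=\rho_0$ and for $|U|\leq1$, and it equals
$\Delta$ near $\Gamma$. So $L$ is smooth and invariant. On $N$,
$$
|d'L|\geq c_1-|h'(\log\rho)|\,\frac{|d'\rho|\,|\Delta|}{\rho}>0,
$$
where the subtracted term is zero near $\Gamma$. Thus $L$ is regular on $G$.

Do this for every $j$, and put $L=F$ outside the sets $G$. We obtain a regular
function which equals $F$ outside a compact subset of $\C^n\setminus\{0\}$.

We check that $L=F^\sharp$ near $Z$. Near a point of $Z_j$ with $|U_j|>1/2$
this holds because $h(\log\rho)=1$. Near a point of $Z_j$ with $|U_j|<1$,
including the origin, all the $|U_k|$ are less than $1$, so $L=F=F^\sharp$.

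Let $O$ be an open neighborhood of $Z$ on which $L=F^\sharp$ and which lies in
some ball $|x|<R$. Let $\delta$ be given by Claim \ref{claim:trap}. The
trajectories of $F^\sharp$ through the sphere $|x|=\delta$ stay in $O$, so they
are trajectories of $L$. They never reach the sphere $|x|=R$. Hence
$\{\delta\leq|x|\leq R\}$ is a barrier for $L$. \qed

\section{Step 2}

\subsection{Returning to the function $M$}

\begin{Proposition}
\label{prop:block}
There is a regular function $B$ on $\C^n\setminus\{0\}$ which has a barrier and
equals $\eps M$ outside a compact subset of $\C^n\setminus\{0\}$.
\end{Proposition}

\begin{proof}
Let $F_t$ be the family from Proposition \ref{prop:family}. By homogeneity and
compactness there are $c_3,c_4>0$ such that, for all $t$ and $x\neq0$,
$$
\operatorname{dist}\big(\nabla F_t(x),\,\R\nabla\mu(x)\big)\geq c_3|x|,\qquad
|\partial_tF_t(x)|\leq c_4|x|^2 .
$$
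Choose a smooth compactly supported function $\tau\colon\R\to[0,1]$ with
$|\tau'|<c_3/c_4$. We require that $\tau(\log|x|)=1$ near the barrier of $L$
and near the support of $L-F$.

The gradient of the function $x\mapsto F_{\tau(\log|x|)}(x)$ differs from
$\nabla F_t(x)$, with $t=\tau(\log|x|)$, by less than $c_3|x|$. So this function
is regular. Then
$$
B=F_{\tau(\log|x|)}+(L-F)
$$
agrees near each point either with this function or with $L$. It equals $L$ on
the barrier, and it equals $\eps M$ where $\tau(\log|x|)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:2}}
Replacing $B(x)$ by $a^2B(x/a)$ with $a>0$ conjugates the flow by a dilation. It
preserves regularity and leaves $\eps M$ unchanged. We may therefore assume
that the barrier $\{\delta\leq|x|\leq R\}$ and the support of $B-\eps M$ lie in
$\{2<|x|<q\}$ for some $q$. Define
$$
\tilde B(x)=q^{2k}B(q^{-k}x)\quad\text{for}\quad q^k\leq|x|\leq q^{k+1},\quad
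k\in\Z .
$$
This function is smooth and regular on $\C^n\setminus\{0\}$, and
$\tilde B(qx)=q^2\tilde B(x)$. It equals $\eps M$ near each shell
$\{q^k\leq|x|\leq2q^k\}$.

Let $g_0$ be a smooth nondecreasing function with $g_0=0$ on $(-\infty,1]$ and
$g_0=1$ on $[2,\infty)$. For $k\leq0$ set
$$
K_k(x)=g_0(q^{-k}|x|)\,\tilde B(x).
$$
Each $K_k$ is smooth on $\C^n$ and vanishes for $|x|\leq q^k$. The Hessian of
$K_0$ is bounded, say by $A$, because $D^2\tilde B$ is unchanged by
$x\mapsto qx$. Since $K_k(x)=q^{2k}K_0(q^{-k}x)$, the same bound holds for
every $K_k$.

Choose numbers $b_k>0$, $k\leq0$, such that
$$
b_k\leq\frac{2^{k-1}}{A\,\Phi(q^k)},
$$
and so small that the series
$$
K=\sum_{k\leq0}b_kK_k
$$
converges with all derivatives, uniformly on compact sets. Then $K$ is smooth
and invariant. Each term vanishes near the origin, which gives (1).

If $|x|\leq r$, only the terms with $q^k\leq r$ contribute to $D^2K(x)$. For
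these $\Phi(q^k)\geq\Phi(r)$. Summing over $k$ gives (3).

Finally, away from the origin
$$
K=g(|x|)\,\tilde B,\qquad\text{where}\quad
g(r)=\sum_{k\leq0}b_k\,g_0(q^{-k}r).
$$
The function $g$ is smooth, positive and nondecreasing on $(0,\infty)$. It is
constant on each interval $[2q^k,q^{k+1}]$, $k\in\Z$. On the corresponding
shell, $K$ is a positive multiple of a rescaled copy of $B$. So $K$ is regular
in the interior of this shell, and (2) holds. Near the remaining shells
$K=\eps g(|x|)M$, which is regular by Lemma \ref{lem:radial}. This proves Lemma
\ref{lem:2} and hence Theorem \ref{thm:main}. \qed

\begin{Remark}
For a quadratic part \eqref{eq:elliptic} and $a>0$, let $m_\pm(a)$ be the
number of indices $k$ with $a_k=\pm a$. Direct sums of positive multiples of
our examples give stable equilibria without normal modes for every $H_2$ in
which each frequency satisfies $m_+(a)=m_-(a)\geq2$. If $m_+(a)\neq m_-(a)$ for
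some $a$, normal modes always exist, as we recall below. For $n>2$ we do not
decide the remaining quadratic parts, in which all frequencies are balanced and
some have $m_\pm(a)=1$.
\end{Remark}

\section{Appendix: odd $n$ and two degrees of freedom}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Suppose first that $m_+(a)\neq m_-(a)$ for some $a$. This is always the case
when $n$ is odd. Take the largest such $a$ and put $T=2\pi/a$. The space $E$ in
Theorem \ref{thm:fr} is spanned by the coordinates whose frequencies are
integer multiples of $a$. The signature of $H_2|_E$ is therefore
$2(m_+(a)-m_-(a))\neq0$, and Theorem \ref{thm:fr} gives normal modes.

There remains the case $n=2$, $a_1=-a_2$. After rescaling time, we may assume
that $H(0)=0$ and $H_2=\mu$ on $\C^2$. Let $\rho>0$ be any number so small that
$$
|H-\mu|\leq|x|^2/100,\qquad|\nabla H-\nabla\mu|\leq|x|/100
$$
for $|x|\leq3\rho$. We will find a nonconstant periodic orbit of period less
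than $7$ in the ball $|x|<\rho$. As $\rho$ is arbitrary, this proves the
theorem.

\smallskip
\emph{A return map.}
At points with $|x|\leq3\rho$ and $H>0$ we have $|z|\geq|x|/2$. Along a
trajectory in this region,
\begin{equation}
\label{eq:rot}
\Big|\frac{d}{dt}\arg z-1\Big|\leq\frac1{50},\qquad
\Big|\frac{d}{dt}\log|x|\Big|\leq\frac1{100}.
\end{equation}
Let $0<h\leq\rho^2/100$ and $|w|<\rho$. Then $H(0,w)\leq0$ and
$H(2\rho,w)>h$. Moreover, the derivative of $H(z,w)$ in the real variable $z$
is positive at every solution $z\in(0,2\rho)$ of $H(z,w)=h$. So there is
exactly one such solution.

These solutions form a disc $S$ in the level $\{H=h\}$, with coordinate $w$.
By \eqref{eq:rot}, $S$ is transverse to the flow. Its points satisfy
$$
|x|^2\leq3\big(|w|^2+h\big).
$$
By \eqref{eq:rot} again, a trajectory starting on $S$ with $|w|\leq\rho/4$
returns to $S$ in time less than $7$, and meanwhile stays in the ball
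$|x|<\rho$. The first return map $P$ is thus an embedding of the disc
$\{|w|\leq\rho/4\}$ into the $w$-plane. It preserves the area form induced on
$S$, and hence preserves orientation. By the Schoenflies theorem, $P$ extends
to an orientation-preserving homeomorphism of the plane.

\smallskip
\emph{An invariant continuum.}
By stability, there is a small open ball around the origin whose forward orbit
$W$ under the flow $\varphi^t$ lies in $\{|x|\leq\rho/8\}$. For $t\geq0$ the set
$\varphi^t(W)\subset W$ has the same volume as the open set $W$, so it is dense
in $W$. Hence $V=\overline W$ is a compact neighborhood of the origin which is
preserved by the flow in both time directions. It does not depend on $h$.

Let $X=V\cap S$, viewed in the $w$-plane. This is a compact subset of
$\{|w|\leq\rho/8\}$, and $P(X)=X$ by \eqref{eq:rot}. For small $h$ the set $X$
contains a fixed disc centered at $w=0$, while $P(0)\to0$ as $h\to0$. So for
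small $h$ the connected component $X_0$ of $X$ containing $0$ satisfies
$P(X_0)=X_0$.

Add to $X_0$ the bounded components of its complement. The result is a
continuum in $\{|w|\leq\rho/8\}$ which does not separate the plane and is
preserved by the extension of $P$. The theorem of Cartwright and Littlewood
\cite{CL} states that an orientation-preserving homeomorphism of the plane has
a fixed point in every invariant non-separating continuum. This fixed point
lies in the original domain of $P$, and it gives the required periodic orbit.
\end{proof}

\end{document}
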